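\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fmult}{\mathsf{fmult}}

\usepackage{parskip}

\begin{document}
\title{On the Kopparty--Saraf Criterion for Bipartite Perfect Matchings:\\ A Proof Without Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26} recently placed bipartite matching in NC, and Kopparty and Saraf~\cite{KS26} found a more compact version of their criterion for the existence of a perfect matching. Both analyses rely on Wronskian determinants and subspace designs. In this note we give a short proof of the Kopparty--Saraf criterion, with its original parameters, that needs neither. The harder direction comes down to solving one underdetermined linear system and counting the distinct roots of one polynomial.
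\end{abstract}
\newpage
\setcounter{page}{1}

\section{Introduction}

Can a deterministic algorithm, using polynomially many processors and polylogarithmic time, tell whether a bipartite graph has a perfect matching? Lov\'asz~\cite{Lov79} showed how to do this with randomness, and Fenner, Gurjar and Thierauf~\cite{FGT16} removed the randomness at the price of quasipolynomially many processors. The question was settled this year by Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT26}, who reduced it to computing the rank of an explicit matrix (see~\cite{LH26} for an exposition). Soon afterwards, Kopparty and Saraf~\cite{KS26} gave a variant with a shorter statement and a smaller matrix.

In both works, the difficulty is to show that a perfect matching forces a certain linear system to have only the zero solution. Both do this by the method behind the subspace design theorem of Guruswami and Kopparty~\cite{GK16}. One forms a Wronskian determinant (classical or folded), invokes a theorem saying that it is nonzero, and compares its degree with the multiplicities of its roots.

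In this note we prove the criterion of~\cite{KS26} more directly. Given a perfect matching and a nonzero solution, we count unknowns and equations to find a differential equation that the solution satisfies. The leading coefficient of this equation then has more distinct roots than its degree. Equations of this kind were used in~\cite{KKPS15, GKP17, GKP18} to study sums of powers, and we borrow the technique from there. Our contribution is to show that a single use of it replaces all three lemmas in the proof in~\cite{KS26}.

\subsection{The Criterion}

Throughout Sections 1 and 2, $\F$ is a field whose characteristic is $0$ or exceeds $3n^3$, and $\alpha_1, \ldots, \alpha_n, \beta_1, \ldots, \beta_n$ are $2n$ distinct elements of $\F$. Set
$$ k = 2n^3, \qquad a = 2n^2 - 2n + 1, \qquad \ell = 2n^2, \qquad b = 2n^3 - 2n + 1,$$
and for $i, j \in [n]$ define the following subspaces of $\F[X]$:
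$$ U_i = \{ (X-\alpha_i)^k A(X) \mid \deg(A) \leq a\}, \qquad V_j = \{ (X-\beta_j)^{\ell} B(X) \mid \deg(B) \leq b\}.$$

\begin{theorem}[{\cite[Theorem 1.1]{KS26}}]\label{thm:main}
Consider a bipartite graph $G$ whose left and right vertices are each labelled by $[n]$. Let $M_{ij}$ be $1$ if left vertex $i$ is joined to right vertex $j$, and $0$ otherwise. Then $G$ has no perfect matching if and only if the system
\begin{align}\label{eq:main}
 (P_1, \ldots, P_n) \cdot M = (Q_1, \ldots, Q_n), \qquad P_i \in U_i, \quad Q_j \in V_j,
\end{align}
has a nonzero solution.
\end{theorem}

The parameters satisfy
\begin{align}\label{eq:params}
 k = n\ell, \qquad \ell = a + 2n - 1, \qquad k + a = \ell + b \leq 3n^3,
\end{align}
where the inequality holds because $3n^3 - (k+a) = (n-1)(n^2-n+1)$.

Since $k + a = \ell + b$, the sum $\sum_i M_{ij} P_i$ belongs to $V_j$ exactly when $(X - \beta_j)^\ell$ divides it. So~\eqref{eq:main} is a homogeneous linear system over $\F$ with $a+1$ unknowns for each left vertex and $\ell$ equations for each right vertex. Its $O(n^3) \times O(n^3)$ matrix is written out in~\cite[Appendix A]{KS26}, and the NC algorithm is to compute the rank of this matrix~\cite{Mul87}.

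\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries: Zeros and Leading Coefficients}

We write $f^{(t)}$ for the $t$'th formal derivative of $f \in \F[X]$. We need one classical observation: a nonzero solution of a linear differential equation of order $h$ can have an $h$-fold zero only where the leading coefficient vanishes.

\begin{lemma}\label{lem:lead}
Let $c_0, \ldots, c_h \in \F[X]$, and let $f$ be a nonzero polynomial of degree at most $3n^3$ with
$$ c_0 f + c_1 f^{(1)} + \cdots + c_h f^{(h)} = 0.$$
If $z \in \F$ and $(X-z)^h$ divides $f$, then $c_h(z) = 0$.
\end{lemma}
\begin{proof}
Expand in powers of $X - z$, and scale $f$ so that its lowest term is $(X-z)^\mu$. Then $h \leq \mu \leq 3n^3$. Only the last summand contributes to the coefficient of $(X-z)^{\mu - h}$, so $c_h(z) \cdot \mu(\mu-1)\cdots(\mu-h+1) = 0$. The integer factors lie between $1$ and $3n^3$, so they are nonzero in $\F$.
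\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Without a perfect matching, \eqref{eq:main} has a nonzero solution:}

By Hall's theorem~\cite{Hal35}, some set $I$ of $s$ left vertices has at most $s-1$ neighbours. Put $P_i = 0$ for $i \notin I$. This leaves $s(a+1)$ unknowns, and only the equations of the neighbours of $I$, which number at most $(s-1)\ell$. Since
$$ s(a+1) = s\ell - s(2n-2) > s\ell - 2n^2 = (s-1)\ell,$$
there is a nonzero solution.

\paragraph{With a perfect matching, \eqref{eq:main} has only the zero solution:}

Suppose we have both a perfect matching and a nonzero solution. Then some $P_i$ is nonzero. Let $W$ be the $\F$-span of $P_1, \ldots, P_n$, choose a basis $(P_i)_{i \in I}$ of $W$, and let $s = |I| \geq 1$.

Call $z \in \F$ an {\em $r$-fold zero} if $(X-z)^r$ divides some nonzero element of $W$. The $s$ points $\alpha_i$ with $i \in I$ are $k$-fold zeros, and hence also $\ell$-fold zeros.

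{\em Step 1: Find more zeros.}
\begin{itemize}
\item If $P_i \neq 0$ for some $i \notin I$, then $\alpha_i$ is one more $k$-fold zero. Put $(m,r) = (s+1, k)$.
\item Otherwise, for each of the $s$ vertices $j$ matched to $I$, the polynomial $Q_j = \sum_{i \in I} M_{ij} P_i$ is a nontrivial combination of the basis. So $Q_j \neq 0$, and $\beta_j$ is an $\ell$-fold zero. Put $(m,r) = (2s, \ell)$.
\end{itemize}
Either way we have $m$ distinct $r$-fold zeros, and since $k = n\ell \geq s\ell$,
$$ r \leq k, \qquad s < m \leq 2n, \qquad s(r+\ell) \leq mr.$$

{\em Step 2: Interpolate.} Consider the operator
$$ L(f) = c_0 f + c_1 f^{(1)} + \cdots + c_r f^{(r)},$$
where $c_0, \ldots, c_r$ are polynomials of degree less than $m$, whose $m(r+1)$ coefficients are unknowns. For every choice of these unknowns, $L(P_i)$ is divisible by $(X-\alpha_i)^{k-r}$ and has degree at most $(2n-1) + (k + a) = k + \ell$. The quotient has degree at most $r + \ell$, so $L(P_i) = 0$ amounts to $r + \ell + 1$ homogeneous linear equations. As
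$$ s(r + \ell + 1) \leq mr + s < m(r+1),$$
we can choose $c_0, \ldots, c_r$, not all zero, so that $L(P_i) = 0$ for every $i \in I$. By linearity, $L(f) = 0$ for every $f \in W$.

{\em Step 3: Count roots.} Let $h \leq r$ be the largest index with $c_h \neq 0$. Elements of $W$ have degree at most $3n^3$ by~\eqref{eq:params}, so Lemma~\ref{lem:lead} shows that $c_h$ vanishes at every $r$-fold zero. Thus $c_h$ is a nonzero polynomial of degree less than $m$ with $m$ distinct roots, a contradiction. \qed

\subsection{Relationship to the proof in~\cite{KS26}}

The first direction above is the argument of~\cite{KS26}. For the second, they use three lemmas. The Wronskian criterion for linear independence (their Lemma 2.1) is quoted from the literature~\cite{BD10}. From it they derive a subspace design inequality for varying multiplicities (their Lemma 2.2). They apply this inequality once to prove that the $U_i$ are independent (their Lemma 2.3), and once more to reach the contradiction. We list what has changed and what we have borrowed.

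\begin{itemize}
\item {\em Nothing has to be proved about a determinant.} The Wronskian of a basis of $W$ is the leading coefficient of a differential equation for $W$ of the least possible order, $s$. It takes a theorem to know that it is nonzero. Our $c_h$ is nonzero by definition.

\item {\em Roots are counted without multiplicity.} The Wronskian has large degree, so one must find its order of vanishing at each point, changing the basis of $W$ to suit the point. We let the order of the equation be as large as $r$, and in exchange its coefficients have degree below $2n$. One root per point is then enough, and no subspace design inequality is needed.

\item {\em Independence needs no separate argument.} We keep from~\cite{KS26} the space $W$, and the remark that $Q_j \neq 0$ when it is a sum of independent $P_i$. The two cases of Step 1 correspond to their two applications of the inequality. Here a dependence among the nonzero $P_i$ only changes the pair $(m,r)$.

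\item {\em The tool is not new.} Step 2 adapts the count for ``shifted differential equations'' in Garc\'ia-Marco, Koiran and Pecatte~\cite[Proposition 2.2]{GKP18} from pure powers $(X-\alpha)^e$ to elements of $U_i$. Lemma~\ref{lem:lead} for pure powers is their Proposition 2.3. They use this method to prove linear independence of such powers, which is the analogue of our first case. The method goes back to~\cite{KKPS15, GKP17}, and interpolating a differential equation is also the first step in list decoding multiplicity codes~\cite{GW13, Kop15}. We are not aware of an earlier application to matchings.
\end{itemize}

\section{The folded criterion}

Kopparty and Saraf also describe a folded version of their criterion~\cite[Section 2.3]{KS26}, which is closer to~\cite{CGGRT26} and has no condition on the characteristic. We check here that the same proof covers it, with no folded Wronskian. Theorem~\ref{thm:main} does not depend on this section.

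Let $\F$ be any field with an element $\gamma \neq 0$ of multiplicative order greater than $3n^3$. Take $\alpha_1, \ldots, \alpha_n, \beta_1, \ldots, \beta_n$ to be nonzero, with none of them equal to another times $\gamma^u$ for any $0 \leq u \leq 3n^3$. For $z \neq 0$, let $\fmult(f,z)$ be the least $\mu \geq 0$ with $f(z\gamma^\mu) \neq 0$, or $\infty$ if there is none. If $f \neq 0$ and $\deg(f) \leq 3n^3$, then $\fmult(f,z) \leq 3n^3$.

\begin{theorem}
In this setting, the equivalence in Theorem~\ref{thm:main} holds for the spaces
\begin{align*}
U_i &= \{ P \mid \deg(P) \leq k+a,\ \fmult(P,\alpha_i) \geq k\},\\
V_j &= \{ Q \mid \deg(Q) \leq \ell+b,\ \fmult(Q,\beta_j) \geq \ell\}.
\end{align*}
\end{theorem}
\begin{proof}
We follow Section~\ref{sec:proof}. There are still $a+1$ unknowns per left vertex and $\ell$ equations per right vertex, so the first direction is unchanged. So is Step 1, if we call $z$ an $r$-fold zero when $\fmult(f,z) \geq r$ for some nonzero $f \in W$.

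In Step 2, take $L(f) = \sum_{t=0}^r c_t(X) f(\gamma^t X)$. Then $L(P_i)$ has degree at most $k + \ell$ and is divisible by $\prod_{0 \leq u < k-r} (X - \alpha_i \gamma^u)$, so the count is the same.

In Step 3, let $z$ be one of the $m$ points from Step 1, and take a nonzero $f \in W$ with $\mu = \fmult(f,z) \geq r \geq h$. Evaluating $L(f) = 0$ at $X = z\gamma^{\mu-h}$ leaves only $c_h(z\gamma^{\mu-h}) f(z\gamma^\mu) = 0$. So $z\gamma^{\mu-h}$ is a root of $c_h$. Since $0 \leq \mu - h \leq 3n^3$, different points $z$ give different roots, and again $c_h$ has $m$ distinct roots and degree less than $m$.
\end{proof}

\end{document}
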